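\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bt}{{\boldsymbol\tau}}

\begin{document}

\title[Finite topological rank and $\cS$-adic subshifts: a short proof]{A short proof of the correspondence between finite topological rank minimal Cantor systems and $\cS$-adic subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Donoso, Durand, Maass and Petite proved that, up to conjugacy, the expansive minimal Cantor systems of finite topological rank are the primitive recognizable $\cS$-adic subshifts of finite alphabet rank. They also proved that a primitive $\cS$-adic subshift of alphabet rank $d$ is always a factor of a system of topological rank at most $d^2$. We give a short proof of this theorem, with the same bounds, that uses no recognizability theorem and no combinatorics on words. It rests on one observation: the topological rank is the least number of towers in arbitrarily fine Kakutani-Rohlin partitions, with no condition on their bases, heights or nesting. The same observation bounds the topological rank of an infinite minimal subshift by twice the lower limit of the first difference of its complexity.
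\end{abstract}

\maketitle

\section{Introduction}

By the work of Herman, Putnam and Skau \cite{HPS92}, a minimal Cantor system is described by a nested sequence of Kakutani-Rohlin partitions whose bases shrink to a point or, equivalently, by a properly ordered Bratteli diagram. The system has finite topological rank when the number of towers can be kept bounded, and it is then an odometer or a subshift \cite{DM08}. Minimal subshifts have a second hierarchical description, by infinite compositions of morphisms. For these $\cS$-adic subshifts the natural measure of size is the alphabet rank.

The two descriptions were compared for proper morphisms in \cite{DL12} and in the measurable category in \cite{BSTY19}. The topological correspondence is due to Donoso, Durand, Maass and Petite \cite[Theorem 4.1]{DDMP21} and is stated below as Theorem \ref{theo:main}. Its substantial half goes from morphisms to towers, and the proof in \cite{DDMP21} has two demanding steps. The first is the eventual recognizability theorem of \cite{BSTY19}. This now has a simpler proof \cite{BPRS23}, which relies on the defect theorem for bi-infinite words \cite{KMP03}. The second is a recursive construction of nested partitions, where recognizability constants and marker words have to be coordinated from level to level \cite[Theorem 4.3]{DDMP21}. Golestani and Hosseini \cite{GH22} and Espinoza \cite{Esp23} later obtained stronger conclusions on factors, by means of further combinatorics on words.

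The proof given here needs neither step. We show that a minimal Cantor system has topological rank at most $d$ as soon as every clopen partition is refined by a Kakutani-Rohlin partition with at most $d$ towers (Theorem \ref{theo:criterion}). So one builds a single partition at a time and may ignore its base. We apply this criterion to a space whose points are sequences together with a choice of all their desubstitutions. Towers exist on this space by definition, so it does not matter whether the desubstitutions are unique. Apart from textbook facts on compactness and minimality, we only use the equivalence between the two standard definitions of the topological rank.

The criterion also gives short proofs of two related results. An infinite minimal subshift with $K=\liminf_m (p_X(m+1)-p_X(m))$ finite has topological rank at most $2K$ (Corollary \ref{cor:complexity}), whereas the bound in \cite[Theorem 5.5]{DDMP21} is $(1+|\cA|^2K^2)^{2(K+2)}$ on an alphabet $\cA$. Combined with the defect theorem, the criterion shows that the topological rank does not increase under factor maps (Corollary \ref{cor:factor}), a result of Espinoza \cite{Esp23}.

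Several ingredients come from earlier work. The passage from towers to morphisms is in substance that of \cite[Proposition 4.6]{DDMP21}, and indexing towers by pairs of consecutive words, which accounts for the bound $d^2$, is also an idea of \cite{DDMP21}. A related block recoding is used in \cite{BCBE26} to make towers generate the topology. Recording all levels of a hierarchy in order to get a recognizable extension is done for fusion tilings by Frank and Sadun \cite{FS14}, who trace the idea to Robinson and Mozes; compare also the arrays of \cite{DM08}. The towers used for Corollary \ref{cor:complexity} are the classical ones given by Rauzy graphs, as in \cite{Fer96}. We have not found Theorem \ref{theo:criterion} in the literature. It mirrors the definition of rank in ergodic theory \cite{ORW82} and confirms an expectation of Shimomura \cite{Shi17}. For other topological characterizations of bounded rank, see \cite[Section 3]{GL23}.

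\subsection{Organization}
Section \ref{sec:basics} fixes the definitions. The criterion is proved in Section \ref{sec:criterion} and the correspondence in Section \ref{sec:main}. Section \ref{sec:applications} contains the two further applications, on which the main proof does not depend. The last section collects some remarks and a question.

\section{Background in topological and symbolic dynamics}\label{sec:basics}

\subsection{Systems and partitions}
A \emph{system} $(X,T)$ is a homeomorphism $T$ of a non-empty compact metric space $X$. A \emph{factor map} is a continuous equivariant surjection, and a \emph{conjugacy} is an injective factor map. A system is \emph{minimal} if all its orbits are dense. We use three standard facts. Every system contains a minimal subsystem. In a minimal system, a non-empty open set meets all sufficiently long orbit segments. An infinite minimal system has no periodic and no isolated points.

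By a \emph{partition} we always mean a finite partition into non-empty clopen sets, its \emph{atoms}. We write $\cQ\succeq\cP$ when $\cQ$ refines $\cP$, and we set $\cP^{[i,j]}=\bigvee_{k=i}^{j}T^{-k}\cP$. By compactness, if a sequence $\cP_1\preceq\cP_2\preceq\cdots$ separates points, then every partition is refined by some $\cP_n$. The \emph{$\cP$-itinerary} of $x$ is the sequence of atoms of $\cP$ containing the points $T^ix$, $i\in\Z$. A Cantor system is \emph{expansive} if, for some partition, distinct points have distinct itineraries.

\subsection{$\cS$-adic subshifts and recognizability}
Let $S$ denote the shift on $\cA^\Z$, for any finite alphabet $\cA$. A \emph{subshift} is a non-empty closed set $X\subseteq\cA^\Z$ with $SX=X$. It is determined by its \emph{language}, the set of words occurring in its points.

A \emph{directive sequence} $\bt=(\tau_n\colon\cA_{n+1}^*\to\cA_n^*)_{n\ge0}$ consists of morphisms that send letters to non-empty words. They act on two-sided sequences by concatenation, the image of the letter of index $0$ starting at index $0$. Put $\tau_{[n,N)}=\tau_n\circ\cdots\circ\tau_{N-1}$, which is the identity if $N=n$. Let $\cL^{(n)}(\bt)$ be the set of words occurring in some $\tau_{[n,N)}(a)$ with $N>n$ and $a\in\cA_N$, and let $X_\bt^{(n)}$ be the set of points of $\cA_n^\Z$ all of whose words are in $\cL^{(n)}(\bt)$. When $X_\bt=X_\bt^{(0)}$ is non-empty, it is the \emph{$\cS$-adic subshift generated by} $\bt$.

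The \emph{alphabet rank} of $\bt$ is $\liminf_n|\cA_n|$. We call $\bt$ \emph{primitive} if for each $n$ there is $N>n$ such that every letter of $\cA_n$ occurs in every word $\tau_{[n,N)}(a)$, $a\in\cA_N$. We call it \emph{proper} if, for each $n\ge1$, the words $\tau_n(a)$ have a common first letter and a common last letter.

A \emph{centered representation} of $y\in\cA_n^\Z$ is a pair $(k,y')$ such that
\[
y'\in X_\bt^{(n+1)},\qquad 0\le k<|\tau_n(y'_0)|,\qquad y=S^k\tau_n(y').
\]
The sequence $\bt$ is \emph{recognizable at level $n$} if no $y\in\cA_n^\Z$ has two centered representations, and \emph{recognizable} if this holds for all $n\ge0$.

\subsection{Kakutani-Rohlin partitions and topological rank}\label{sec:KR}
Let $(X,T)$ be a minimal Cantor system. A \emph{clopen Kakutani-Rohlin (CKR) partition} is a partition of the form
\[
\cT=\{T^jB(a): a\in\cA,\ 0\le j<h(a)\},
\]
where distinct pairs $(a,j)$ give distinct atoms. For fixed $a$, these atoms are the \emph{floors} of the \emph{tower} $a$, whose \emph{height} is $h(a)$. The \emph{base} is $B(\cT)=\bigcup_aB(a)$. Being a bijection, $T$ sends the union of the top floors onto the base. Every orbit is thus cut into consecutive \emph{crossings}, each of which runs through one tower from bottom to top. Note that $T^r\cT$ is again a CKR partition, with the same number of towers.

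Suppose that $C$ is a finite disjoint union of non-empty clopen sets $C(a)$, and that the first return time to $C$ takes a constant value $h(a)$ on each of them. Since every backward orbit meets $C$, the sets $T^jC(a)$, $0\le j<h(a)$, form a CKR partition. We call it the \emph{skyscraper} over the sets $C(a)$.

A sequence $(\cT_n)_{n\ge1}$ of CKR partitions is \emph{nested} if
\begin{enumerate}[label=(KR\arabic*)]
\item\label{KR1} $B(\cT_{n+1})\subseteq B(\cT_n)$ for all $n$;
\item\label{KR2} $\cT_{n+1}\succeq\cT_n$ for all $n$;
\item\label{KR3} $\bigcap_nB(\cT_n)$ is a single point;
\item\label{KR4} every partition is refined by some $\cT_n$.
\end{enumerate}
The least height in $\cT_n$ then tends to infinity. Indeed, the point in \ref{KR3} is not periodic, so for each $j\ge1$ the decreasing compact sets $B(\cT_n)\cap T^{-j}B(\cT_n)$ are eventually empty.

The \emph{topological rank} of $(X,T)$ is the least $d$ for which there is a nested sequence with at most $d$ towers in each term. By \cite[Section 4]{HPS92}, nested sequences correspond to representations of $(X,T)$ by simple properly ordered Bratteli diagrams, the towers being the vertices. So this is the usual topological rank; see also \cite[Section 2.3]{DDMP21}.

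\section{A criterion for finite topological rank}\label{sec:criterion}

The next theorem says that only \ref{KR4} matters in the definition of the rank. The reason is that the base of a fine enough CKR partition can be moved into a prescribed clopen set without creating new towers.

\begin{theo}\label{theo:criterion}
A minimal Cantor system $(X,T)$ has topological rank at most $d$ if and only if every partition of $X$ is refined by a CKR partition with at most $d$ towers.
\end{theo}

\begin{proof}
The condition is necessary by \ref{KR4}. Assume that it holds.

\smallskip
\noindent\textbf{Claim.} \emph{For every partition $\cP$ and every atom $U$ of $\cP$, there is a CKR partition with at most $d$ towers that refines $\cP$ and has its base inside $U$.}
\smallskip

Choose $N$ such that every orbit segment of length $N$ meets $U$, and a CKR partition $\cT\succeq\cP^{[0,N]}$ with at most $d$ towers. Each floor of $\cT$ is contained in $U$ or disjoint from it. In every tower that meets $U$, mark the lowest floor contained in $U$. Let $C\subseteq U$ be the union of the marked floors.

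Let $F$ be a marked floor and let $T^sF$ be the top floor of its tower. For $y\in T^sF$, let $t\le N$ be the least positive integer with $T^ty\in U$. It does not depend on $y$, because $T^sF$ lies in an atom of $\cP^{[0,N]}$. A new crossing begins at $Ty$, so $T^ty$ is the first point of its own crossing to lie in $U$. In other words, $T^ty\in C$. For $0<j\le s$ the set $T^jF$ is an unmarked floor, and for $s<j<s+t$ it misses $U$. Hence the first return time to $C$ equals $s+t$ on all of $F$.

Moreover, each set $T^jF$ with $0\le j<s+t$ is the image of a floor of $\cT$ under some $T^i$ with $0\le i\le N$, so it lies in an atom of $\cP$. The skyscraper over the marked floors therefore proves the Claim.

Now set $\cT_0=\{X\}$. Given $\cT_{n-1}$, take a partition $\cP\succeq\cT_{n-1}$ with atoms of diameter less than $1/n$ and an atom $U\subseteq B(\cT_{n-1})$ of $\cP$. Let $\cT_n$ be given by the Claim. Then \ref{KR1} and \ref{KR2} hold by construction. So do \ref{KR3} and \ref{KR4}, since the base and the atoms of $\cT_n$ have diameter less than $1/n$.
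\end{proof}

\section{From towers to morphisms and back}\label{sec:main}

In this section we prove the theorem of Donoso, Durand, Maass and Petite. We include the assertions on properness, which correspond to \cite[Propositions 4.5 and 4.6]{DDMP21} and \cite{DL12}.

\begin{theo}[{\cite[Theorem 4.1]{DDMP21}}]\label{theo:main}
\leavevmode
\begin{enumerate}
\item\label{main1} An expansive minimal Cantor system of topological rank $d<\infty$ is conjugate to the $\cS$-adic subshift generated by a primitive, proper and recognizable directive sequence with $|\cA_n|\le d$ for all $n\ge1$.
\item\label{main2} Let $X_\bt$ be the $\cS$-adic subshift generated by a primitive directive sequence $\bt$ of alphabet rank $d<\infty$. Then $(X_\bt,S)$ is a factor of a minimal Cantor system of topological rank at most $d^2$, and at most $d$ if $\bt$ is proper. If $\bt$ is recognizable, the factor map is a conjugacy, so these bounds hold for $(X_\bt,S)$ itself.
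\end{enumerate}
\end{theo}

\subsection{Morphisms read on towers}
A \emph{hierarchy} of a minimal Cantor system $(X,T)$ is a sequence of CKR partitions
\[
\cT_n=\{T^jB_n(a):a\in\cA_n,\ 0\le j<h_n(a)\},\qquad n\ge0,
\]
that satisfies \ref{KR1} and \ref{KR2}, with $h_0\equiv1$ and $\min_ah_n(a)\to\infty$.

Write $B_n$ for the base of $\cT_n$ and $R_n\colon B_n\to B_n$ for the first return map, so that $B_0=X$ and $R_0=T$. For $x\in B_n$, let $\phi_n(x)\in\cA_n^\Z$ list the towers of $\cT_n$ crossed by the orbit of $x$, with index $0$ for the crossing that begins at $x$. The map $\phi_n$ is continuous.

By \ref{KR1}, a crossing of a tower $a\in\cA_{n+1}$ is made of complete crossings of towers of $\cT_n$. By \ref{KR2}, the list of these towers depends only on $a$. We denote it by $\tau_n(a)\in\cA_n^*$ and say that $\bt=(\tau_n)_{n\ge0}$ is \emph{read on} the hierarchy. By definition,
\begin{equation}\label{eq:commute}
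\phi_n\circ R_n=S\circ\phi_n\ \text{ on }B_n,\qquad \phi_n=\tau_n\circ\phi_{n+1}\ \text{ on }B_{n+1}.
\end{equation}

\begin{lem}\label{lem:read}
Let $\bt$ be read on a hierarchy of $(X,T)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{read:a} The sequence $\bt$ is primitive and $\phi_n(B_n)=X_\bt^{(n)}$ for all $n$. In particular, $\phi_0$ is a factor map from $(X,T)$ onto $(X_\bt,S)$.
\item\label{read:b} The sequence $\bt$ is recognizable at level $n$ if and only if any two points with the same $\cT_n$-itinerary have the same $\cT_{n+1}$-itinerary.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:commute}, $\phi_n(B_n)$ is a subshift whose language contains every $\tau_{[n,N)}(a)$. Conversely, let $w$ be in this language. The set of $x\in B_n$ with $\phi_n(x)_{[0,|w|)}=w$ is non-empty and open. So every long enough orbit segment contains consecutive crossings of towers of $\cT_n$ that spell $w$. For large $N$ this applies to the crossings of the towers of $\cT_N$, and $w$ then occurs in $\tau_{[n,N)}(a)$ for all $a\in\cA_N$. Thus the language of $\phi_n(B_n)$ is $\cL^{(n)}(\bt)$. Letting $w$ range over the letters gives primitivity.

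(b) The formula $x=R_n^kz$ is a bijection between the points $x\in B_n$ and the pairs $(k,z)$ such that $z\in B_{n+1}(a)$ and $0\le k<|\tau_n(a)|$ for some $a$. Set $\rho(x)=(k,\phi_{n+1}(z))$. By \eqref{eq:commute} we have $\phi_n(x)=S^k\tau_n(\phi_{n+1}(z))$, and by (a) the image of $\phi_{n+1}$ is $X_\bt^{(n+1)}$. Hence the centered representations of a sequence $y$ are exactly the pairs $\rho(x)$ with $\phi_n(x)=y$. So $\bt$ is recognizable at level $n$ if and only if $\phi_n(x)$ determines $\rho(x)$.

Now $\phi_n(x)$ and the $\cT_n$-itinerary of $x$ determine each other, and so do $\rho(x)$ and the $\cT_{n+1}$-itinerary of $x$. This proves (b), because two points with the same $\cT_n$-itinerary are brought into $B_n$ by the same power of $T$.
\end{proof}

Every primitive sequence generating a subshift is read on some hierarchy, whether or not it is recognizable.

\begin{lem}\label{lem:model}
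Let $\bt$ be a primitive directive sequence with $X_\bt\neq\emptyset$. Then $\bt$ is read on a hierarchy $(\cT_n)_{n\ge0}$ of a minimal Cantor system in which any two distinct points have distinct $\cT_n$-itineraries for some $n$.
\end{lem}

\begin{proof}
Put $h_n(a)=|\tau_{[0,n)}(a)|$ for $a\in\cA_n$. These lengths are unbounded since $X_\bt\ne\emptyset$, so primitivity gives $\min_ah_n(a)\to\infty$.

An \emph{$n$-tiling} is a decomposition of $\Z$ into intervals, called tiles, each having a label $a\in\cA_n$ and length $h_n(a)$. Write at each integer the label of its tile and its position in that tile. This identifies the set $\Omega_n$ of all $n$-tilings with a subshift. Subdividing each tile labelled $a\in\cA_{n+1}$ into tiles labelled by the successive letters of $\tau_n(a)$ defines a continuous map $\Omega_{n+1}\to\Omega_n$ that commutes with the shift. The inverse limit of
\[
\Omega_0\longleftarrow\Omega_1\longleftarrow\Omega_2\longleftarrow\cdots
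\]
is non-empty, compact, metrizable and totally disconnected, and the shift acts on it coordinatewise. Let $(X,T)$ be any minimal subsystem.

Let $B_n(a)$ be the clopen set of points of $X$ whose $n$-tiling has a tile labelled $a$ starting at $0$. It is non-empty since, by primitivity, every label occurs in the $n$-tiling of every point. The sets $T^jB_n(a)$, $0\le j<h_n(a)$, form a CKR partition $\cT_n$. As the heights are unbounded, $X$ is infinite, hence a Cantor set. The subdivision rule shows that \ref{KR1} and \ref{KR2} hold and that $\bt$ is read on $(\cT_n)_{n\ge0}$. Finally, the $\cT_n$-itinerary of a point is its $n$-tiling, and a point is the sequence of its tilings.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

\subsubsection{From towers to morphisms}
Let $(X,T)$ be as in \eqref{main1}. Take a partition $\cT_0$ for which distinct points have distinct itineraries, and regard its atoms as towers of height one. Take a nested sequence $(\cT_n)_{n\ge1}$ with at most $d$ towers in each term. Passing to a subsequence, we may assume by \ref{KR4} that $\cT_1\succeq\cT_0$, and by \ref{KR3} that each of $B_{n+1}$ and $T^{-1}B_{n+1}$ lies in an atom of $\cT_n$.

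Then $(\cT_n)_{n\ge0}$ is a hierarchy, and the last assumption makes the sequence $\bt$ read on it proper. By Lemma \ref{lem:read}\ref{read:a}, $\bt$ is primitive and the injective map $\phi_0$ is a conjugacy onto $X_\bt$. Two points with the same $\cT_n$-itinerary have the same $\cT_0$-itinerary, so they are equal. Hence $\bt$ is recognizable by Lemma \ref{lem:read}\ref{read:b}. \qed

\subsubsection{From morphisms to towers}
Let $\bt$ be as in \eqref{main2}, and let $(X,T)$ and $(\cT_n)_{n\ge0}$ be given by Lemma \ref{lem:model}. By Lemma \ref{lem:read}\ref{read:a}, $\phi_0\colon X\to X_\bt$ is a factor map. If $\bt$ is recognizable, then by Lemma \ref{lem:read}\ref{read:b} two points with the same image have the same $\cT_n$-itinerary for every $n$. They are thus equal, and $\phi_0$ is a conjugacy.

It remains to bound the rank of $(X,T)$. Let $\cP$ be a partition of $X$. The partitions $\cT_r^{[-r,r]}$ increase with $r$ and separate points, so we can fix $r\ge1$ with $\cT_r^{[-r,r]}\succeq\cP$. Choose $n>r$ such that $|\cA_n|=d$ and all towers of $\cT_{n-1}$, hence also of $\cT_n$, have height at least $2r$.

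Split each tower of $\cT_n$ according to the tower that is crossed next. That is, replace $B_n(a)$ by those of the sets
\[
B_n(a)\cap T^{-h_n(a)}B_n(b),\qquad b\in\cA_n,
\]
that are non-empty. This gives a CKR partition $\cQ$ with at most $d^2$ towers. The points $x,Tx,\dots,T^{2r}x$ all lie in the crossing that contains $x$ or in the next one, so $\cQ\succeq\cT_n^{[0,2r]}$. Therefore
\[
T^r\cQ\succeq\cT_n^{[-r,r]}\succeq\cP,
\]
and the rank is at most $d^2$ by Theorem \ref{theo:criterion}.

If $\bt$ is proper, no splitting is needed. All crossings of towers of $\cT_n$ then begin by crossing one and the same tower of $\cT_{n-1}$, so $\cT_n\succeq\cT_{n-1}^{[0,2r]}$. Hence $T^r\cT_n\succeq\cP$, and the rank is at most $d$. \qed

\section{Low complexity subshifts and factors}\label{sec:applications}

\subsection{Subshifts of non-superlinear complexity}
Let $p_X(m)$ be the number of words of length $m$ in the language of a subshift $X$. For such a word $w$, let $e(w)\ge1$ be the number of letters $a$ for which $wa$ is in the language. The word $w$ is \emph{right special} if $e(w)\ge2$. An infinite subshift has right special words of every length. The towers over these words may be very short, but this is no obstacle to applying Theorem \ref{theo:criterion}.

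\begin{cor}\label{cor:complexity}
Let $X$ be an infinite minimal subshift such that
\[
K=\liminf_{m\to\infty}\,\big(p_X(m+1)-p_X(m)\big)
\]
is finite. Then the topological rank of $(X,S)$ is at most $2K$. In particular, every infinite minimal subshift has topological rank at most $2\liminf_mp_X(m)/m$.
\end{cor}

\begin{proof}
Take $m\ge1$ with $p_X(m+1)-p_X(m)=K$, and let $\cP_m$ be the partition of $X$ according to the word $x_{[0,m]}$. Let $C$ be the set of points $x$ such that $x_{[0,m)}$ is right special. It is a union of atoms of $\cP_m$, whose number is
\[
\sum_{|w|=m,\ e(w)\ge2}e(w)\ \le\ 2\sum_{|w|=m}(e(w)-1)\ =\ 2K.
\]
If $x$ and $x'$ lie in a common atom of $\cP_m$, then $x_{[1,m]}=x'_{[1,m]}$. When this word is right special, $Sx$ and $Sx'$ are both in $C$. When it is not, they are both outside $C$ and again lie in a common atom. By iteration, the first return time to $C$ is constant on each atom contained in $C$, and the skyscraper over these atoms refines $\cP_m$. Its image under $S^{\lfloor m/2\rfloor}$ refines any given partition if $m$ is large enough. So Theorem \ref{theo:criterion} applies. The last assertion follows from $K\le\liminf_mp_X(m)/m$.
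\end{proof}

\subsection{Factors}
Only in this subsection do we use a result from combinatorics on words, namely the defect theorem for bi-infinite words.

\begin{theo}[{\cite{KMP03}; see also \cite[Proposition 4.3]{BPRS23}}]\label{theo:defect}
Let $\cW$ be a finite set of non-empty words. Assume that there is no set of words $\cV$ with $|\cV|<|\cW|$ and $\cW\subseteq\cV^*$. Then a non-periodic two-sided sequence can be cut into words of $\cW$ in at most one way.
\end{theo}

The next statement answers \cite[Question 8.4]{DDMP21}. It was proved with $3d$ in place of $d$ in \cite{GH22}, and the sharp form is due to Espinoza \cite{Esp23}.

\begin{cor}\label{cor:factor}
A Cantor factor of a minimal Cantor system of topological rank $d$ has topological rank at most $d$. Consequently, the bounds in Theorem \ref{theo:main}\eqref{main2} hold for $(X_\bt,S)$ itself whenever $X_\bt$ is infinite.
\end{cor}

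\begin{proof}
Let $\cP$ be a partition of the factor $Y$, and let $Y_\cP$ be the minimal subshift formed by the $\cP$-itineraries. By Theorem \ref{theo:criterion}, it suffices to refine $\cP$ by a CKR partition with at most $d$ towers. If $Y_\cP$ is a periodic orbit, the preimages of its points form a single tower that refines $\cP$. So assume that $Y_\cP$ has no periodic point.

The pullback of $\cP$ to the extension is refined by a CKR partition with at most $d$ towers. Reading the atoms of $\cP$ along these towers gives at most $d$ words into which every point of $Y_\cP$ can be cut. Let $\cW$ be a set of words of least cardinality with this property. It satisfies the hypothesis of Theorem \ref{theo:defect}, so every point of $Y_\cP$ has exactly one cutting into words of $\cW$.

For $w\in\cW$ and $0\le j<|w|$, consider the set of points of $Y$ whose itinerary has, in its cutting, the word $w$ starting at $-j$. These finitely many sets are closed by compactness. They are disjoint and cover $Y$, so they are clopen. They form a CKR partition that refines $\cP$ and has $|\cW|\le d$ towers.
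\end{proof}

\section{Concluding remarks and a question}

Shimomura \cite{Shi17} defined a topological rank for all zero-dimensional systems, using Bratteli-Vershik representations that need not be properly ordered. He suggested that it should agree with the usual one on minimal Cantor systems. In any such representation the cylinders of level $n$ form a CKR partition with one tower for each vertex, and these partitions satisfy \ref{KR4}. So the two ranks agree by Theorem \ref{theo:criterion}.

In Theorem \ref{theo:main}\eqref{main2}, as in \cite[Proposition 4.7]{DDMP21}, the number $d$ is the alphabet rank of a primitive sequence generating the subshift, and one may take the least such number. One cannot minimize over non-primitive sequences as well. Indeed, minimal rank-one subshifts are generated by sequences on two letters, the spacer being one of them, and their topological ranks are unbounded \cite{AD23}. By Corollary \ref{cor:factor}, passing to a minimal Cantor extension does not lower these ranks.

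Without properness, the bound $d^2$ cannot be replaced by $d$, since the Prouhet-Thue-Morse subshift has $d=2$ and topological rank $3$ \cite[Section 7]{DDMP21}. We do not know the best possible bounds.

\begin{ques}
Is the bound $d^2$ in Theorem \ref{theo:main} attained for every $d\ge2$? Is the bound $2K$ in Corollary \ref{cor:complexity} attained for every $K\ge2$?
\end{ques}

\end{document}
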